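\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\sfh}{\mathsf{h}}
\newcommand{\tsfh}{\tilde{\mathsf{h}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\large\textbf{QUANTUM COHOMOLOGY OF EVEN DIMENSIONAL INTERSECTIONS OF TWO QUADRICS VIA DOUBLE COVERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Xiaowen Hu's theorems on the genus zero Gromov-Witten invariants of a smooth intersection of two quadrics of even dimension $n\geq4$: the values in length 4, reconstruction from one further special invariant, convergence, generic tame semisimplicity, and the value of the special invariant for $n=4$. Our tool is the fact that the primitive classes are pulled back from $n+3$ quadrics which the variety doubly covers. Along the way we determine the special invariant modulo 2 for all $n$.
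\end{abstract}

\tableofcontents

\section{Introduction}

Mirror symmetry computes the genus zero Gromov-Witten invariants of a Fano complete intersection when the insertions are \emph{ambient}, that is, powers of the hyperplane class. The big quantum cohomology also involves the \emph{primitive} classes. Hu studied these through monodromy in \cite{Hu15}, and devoted \cite{Hu21} to a case in which the monodromy group is finite: a smooth intersection $X\subset\PP^{n+2}$ of two quadrics, of even dimension $n\geq4$. In this paper we reprove the main theorems of \cite{Hu21}. We use no result of \cite{Hu15} or \cite{Hu21}, and no computer calculation.

As in \cite{Hu21}, a \emph{correlator} is a primary genus zero invariant, its \emph{length} is the number of insertions, and $F$ is the generating function of all correlators. The primitive cohomology has a distinguished rational orthogonal basis $\varepsilon_1,\dots,\varepsilon_{n+3}$, whose normalization is denoted by $\epsilon_1,\dots,\epsilon_{n+3}$ (Section \ref{sec:covers}).

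Our starting point is a description of this basis. The pencil defining $X$ contains $n+3$ cones. Projection from the $i$-th vertex makes $X$ a double cover of a smooth quadric $Q_i$, and $2\varepsilon_i$ is the pullback of the difference of the two rulings of $Q_i$. This difference is the Euler class of an orthogonal bundle. Since the square of an Euler class is a Chern class, the first theorem becomes one coefficient extraction.

\begin{theorem}[{\cite[Theorem 1.1]{Hu21}}]\label{thm-four}
We have $\langle\epsilon_a,\epsilon_a,\epsilon_b,\epsilon_b\rangle=1$ for all $a$ and $b$, equal or not.
\end{theorem}

The original proof combines reduced genus one invariants (\cite{Zin08}, \cite[Section 9]{Hu15}), several correlators of length 5, a quadratic equation and integrality. Theorem \ref{thm-four} is the geometric input of the next result.

\begin{theorem}[Reconstruction, {\cite[Theorem 1.2]{Hu21}}]\label{thm-rec}
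The WDVV equation, the elementary axioms and deformation invariance determine every correlator of $X$ recursively from those of length at most 4 and the \emph{special correlator} $\langle\epsilon_1,\dots,\epsilon_{n+3}\rangle$.
\end{theorem}

For the recursion we keep Hu's choice of WDVV equations and his final case distinction, and only shorten the calculation. For the following theorem our method is different.

\begin{theorem}[Analyticity and semisimplicity, {\cite[Theorem 1.4]{Hu21}}]\label{thm-ss}
The series $F$ converges near the origin of $H^*(X;\CC)$, and the Frobenius manifold which it defines there is generically tame semisimple.
\end{theorem}

In \cite{Hu21}, convergence is obtained by estimating every branch of the recursion, starting from Zinger's bound for ambient correlators \cite{Zin14}. We do not need the recursion. The sum of the two rulings of $Q_i$ is ambient, so by positivity every correlator is dominated by an ambient one, and this is bounded by B\'ezout's theorem. (McLean \cite{McL26} has bounds for arbitrary projective manifolds, which give convergence after a Borel transform.)

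For semisimplicity, \cite{Hu21} computes the characteristic polynomial of a truncation of the Euler multiplication and studies the Puiseux expansions of its roots; see Remark \ref{rem-cutoff} about this truncation. We restrict instead to a line on which exactly three primitive coordinates vanish. There the quantum algebra has an ideal which is the group algebra of the Klein four-group, and the quotient is seen to be reduced by a first order calculation. This requires the special correlator to be nonzero, which follows from our last theorem.

\begin{theorem}\label{thm-special}
Let $z=\langle\varepsilon_1,\dots,\varepsilon_{n+3}\rangle$.
\begin{enumerate}
\item[(i)] For every even $n\geq4$ we have $z\in\frac{(-1)^{n/2}}{2}+2\ZZ$. In particular $z\neq0$.
\item[(ii)] \textup{(\cite[Theorem 1.6]{Hu21})} For $n=4$ we have $z=\frac12$.
\end{enumerate}
\end{theorem}

The idea of detecting $z\neq0$ by integrality is due to Hu, who carried it out by computer for $n\leq10$. His proof of (ii) is also computer assisted. He conjectures that $z=(-1)^{n/2}/2$ for all $n$, and work on this conjecture is announced in \cite{Gub25}. We do not prove it for $n>4$. Nor do we reprove the count of conics \cite[Theorem 1.7]{Hu21}, a byproduct of his computation.

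Section \ref{sec:prelim} collects the standard facts that we use. Section \ref{sec:four} proves Theorem \ref{thm-four}, and Section \ref{sec:rec} proves Theorems \ref{thm-rec} and \ref{thm-special}(i). The two halves of Theorem \ref{thm-ss} occupy Sections \ref{sec:conv} and \ref{sec:ss}. Section \ref{sec:dim4}, which is not needed for the other results, proves Theorem \ref{thm-special}(ii).

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$, and put $n=2d$ and $m=n+3$ throughout.

\subsection{Properties of Gromov-Witten invariants}

See \cite{Man99} for this subsection. Let $\sfh$ be the hyperplane class and $\sfh_j$ its $j$-th cup power. The space $H=H^*(X;\CC)$ is the orthogonal sum of the span of $\sfh_0,\dots,\sfh_n$ and the primitive part $P\subset H^n(X)$. The Poincar\'e pairing satisfies $(\sfh_j,\sfh_{n-j})=4$, and $c_1(X)=(n-1)\sfh$. We write $|\gamma|$ for the complex degree of $\gamma$.

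A correlator $\langle\gamma_1,\dots,\gamma_k\rangle_\beta$ of curve degree $\beta$ vanishes unless
\begin{equation}\label{Dim}\tag{Dim}
\textstyle\sum_j|\gamma_j|=n-3+k+(n-1)\beta .
\end{equation}
An omitted $\beta$ is summed over. Inside a correlator, $t^l$ stands for $l$ insertions of $t$. The only correlators of degree 0 are the triple intersection numbers, and every other correlator with an insertion $1$ vanishes. If $k\geq3$ or $\beta>0$, then
\begin{equation}\label{Div}\tag{Div}
\langle\sfh,\gamma_1,\dots,\gamma_k\rangle_\beta=\beta\langle\gamma_1,\dots,\gamma_k\rangle_\beta .
\end{equation}
These are the elementary axioms meant in Theorem \ref{thm-rec}. The generating function, and the quantum product at $t\in H$, are given by
\[
F(t)=\sum_k\frac{\langle t^k\rangle}{k!},\qquad
(\gamma_1\star\gamma_2,\gamma_3)=\sum_l\frac{\langle\gamma_1,\gamma_2,\gamma_3,t^l\rangle}{l!}.
\]
The product at $t=0$ is denoted by $\diamond$. Associativity is the equation
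\begin{equation}\label{WDVV}\tag{WDVV}
(\gamma_1\star\gamma_2,\gamma_3\star\gamma_4)=(\gamma_1\star\gamma_3,\gamma_2\star\gamma_4).
\end{equation}
For $\beta>0$, let $\phi(\gamma)$ be the class on $\Mbar_{0,0}(X,\beta)$ obtained by integrating $\ev^*\gamma$ along the fibres of the universal curve. Virtual classes are compatible with forgetting marked points, so
\begin{equation}\label{eq-phi}
\langle\gamma_1,\dots,\gamma_k\rangle_\beta=\int_{[\Mbar_{0,0}(X,\beta)]^{\mathrm{vir}}}\phi(\gamma_1)\cdots\phi(\gamma_k).
\end{equation}

\subsection{Double covers and the primitive cohomology}\label{sec:covers}

We take the following facts from \cite[Chapters 2 and 3]{Rei72}. In suitable coordinates $Y_1,\dots,Y_m$ we have $X=\{\sum Y_j^2=\sum\lambda_jY_j^2=0\}$ with distinct $\lambda_j$, and $\dim P=m$. The variety $X$ contains a $d$-plane $S$, which we fix. Every $d$-plane in $X$ is obtained from $S$ by applying some of the sign changes $\sigma_j:Y_j\mapsto-Y_j$.

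Forgetting $Y_i$ gives a double cover, with involution $\sigma_i$, of a smooth quadric:
\[
\pi_i:X\longrightarrow Q_i=\Big\{\sum_{j\neq i}(\lambda_j-\lambda_i)Y_j^2=0\Big\}\subset\PP^{n+1}.
\]
Let $\Lambda_i$ be the class of the $d$-plane $\pi_i(S)$, and $\Lambda_i'$ that of a $d$-plane of the other ruling. Recall that $\Lambda_i+\Lambda_i'$ is the $d$-th power of the hyperplane class, that $(\Lambda_i-\Lambda'_i)\cdot\Lambda_i=(-1)^d$, and that reflections exchange the rulings. Define
\begin{equation}\label{eq-eps}
\varepsilon_i=\tfrac12\pi_i^*(\Lambda_i-\Lambda_i'),\qquad\text{so that}\quad
\pi_i^*\Lambda_i=\tfrac12\sfh_d+\varepsilon_i,\quad \pi_i^*\Lambda'_i=\tfrac12\sfh_d-\varepsilon_i .
\end{equation}
The class $\varepsilon_i$ is fixed by $\sigma_i$ and negated by every other $\sigma_j$. Hence the $\varepsilon_i$ are primitive and mutually orthogonal. The projection formula gives $(\varepsilon_i,\varepsilon_i)=(-1)^d$ and $(\varepsilon_i,[S])=(-1)^d/2$. So they form a basis of $P$, and
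\begin{equation}\label{eq-S}
[S]=\tfrac14\sfh_d+\tfrac12(\varepsilon_1+\dots+\varepsilon_m).
\end{equation}
Since $\varepsilon_i=[S]+[\sigma_iS]-\frac12\sfh_d$, this is the basis of \cite[Section 7.1]{Hu21}. We get an orthonormal basis by putting $\epsilon_i=\varepsilon_i$ for $d$ even and $\epsilon_i=\sqrt{-1}\,\varepsilon_i$ for $d$ odd. We write $x=\sum x_i\epsilon_i$ for a point of $P$.

\begin{lemma}[Parity]\label{lem-parity}
In a nonzero correlator with insertions among the $\sfh_j$ and $\epsilon_i$, the multiplicities of $\epsilon_1,\dots,\epsilon_m$ are all even or all odd.
\end{lemma}
\begin{proof}
By invariance under $\sigma_i$, the multiplicity of $\epsilon_i$ has the same parity as the total number of primitive insertions.
\end{proof}

The $\sigma_i$ lie in the connected group $\mathrm{PGL}_m$, so they act as monodromy transformations. Lemma \ref{lem-parity} is the only consequence of deformation invariance that we need.

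\subsection{Integrality and positivity}

The next lemma is known (cf.\ \cite[Proposition 4.1]{Oka22}). We include the short proof, by the method of Harris, Roth and Starr. It uses bend and break in the following form \cite{HRS04}: a fibre of $(\ev_1,\ev_2):\Mbar_{0,2}(\PP^N,\beta)\to\PP^N\times\PP^N$ over two distinct points contains no complete curve consisting of maps with irreducible domain.

\begin{lemma}\label{lem-dim}
For $\beta\geq1$, the stack $\Mbar_{0,k}(X,\beta)$ has the expected dimension, and the maps with irreducible domain are dense in it.
\end{lemma}
\begin{proof}
Let $M_p\subset\Mbar_{0,1}(X,\beta)$ be the fibre of $\ev$ over $p\in X$. We show by induction that $\dim M_p\leq(n-1)\beta-2$, and that the maps with reducible domain form a subset of $M_p$ of dimension at most $(n-1)\beta-3$. This suffices, because every component has at least the expected dimension and the forgetful maps are flat families of curves.

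Since $\operatorname{Pic}X=\ZZ\sfh$, all hyperplane sections of $X$ are integral, so two distinct ones meet in dimension $n-2$. The lines through $p$ lie in the projective tangent space at $p$, which is an intersection of two hyperplanes. Thus $\dim M_p\leq n-3$ for $\beta=1$.

Let $\beta\geq2$. A map in $M_p$ with reducible domain is glued from a two-pointed map of degree $\beta_1>0$ and a one-pointed map of degree $\beta_2=\beta-\beta_1>0$. By induction such maps depend on at most $((n-1)\beta_1-1)+((n-1)\beta_2-2)=(n-1)\beta-3$ parameters. Their locus is locally cut out by one equation. Hence a component of $M_p$ of dimension at least $(n-1)\beta-1\geq n$ would not meet it. The universal curve over this component would have dimension greater than $n$, so its fibre over some point $q\neq p$ of $X$ would contain a complete curve. This contradicts bend and break.
\end{proof}

\begin{corollary}\label{cor-pos}
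A correlator with $k\geq3$ and $\beta\geq1$ is an integer if its insertions are integral. It is nonnegative if its insertions are among the $\sfh_j$ and $\frac12\sfh_d\pm\varepsilon_i$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem-dim} the virtual class is the fundamental class, and the general map in each component has no automorphisms. So the pushforward of this class to $X^k$ is an effective integral cycle. By (\ref{eq-eps}), the listed classes are pullbacks of linear subspaces of the homogeneous varieties $\PP^{n+2}$ and $Q_i$. On a product of such varieties, general translates of subvarieties meet a given cycle properly \cite{Kle74}, so the intersection number is nonnegative.
\end{proof}

\section{Correlators of length at most 4}\label{sec:four}

\subsection{The small quantum ring}

Let $\tsfh_j$ be the $j$-th power of $\sfh$ for $\diamond$. The classes $\tsfh_0,\dots,\tsfh_n$ span the ambient cohomology. By Beauville \cite[Theorem, (1.7), (2.2)]{Bea95}, we have $\tsfh_{n-1}=\sfh_{n-1}+4$, and $(H,\diamond)$ is generated by $\sfh$ and $P$ with the relations
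\begin{equation}\label{eq-small}
\tsfh_{n+1}=16\tsfh_2,\qquad \sfh\diamond\epsilon_a=0,\qquad
\epsilon_a\diamond\epsilon_b=\delta_{ab}\,\omega,\quad\text{where }\omega=\tfrac14\tsfh_n-4\sfh .
\end{equation}
In particular
\begin{equation}\label{eq-minus4}
\langle\sfh_{n-1},\epsilon_a,\epsilon_b\rangle_1=-4\delta_{ab}.
\end{equation}

\subsection{Correlators of length 4}

A complex vector bundle $V$ with structure group $\mathrm{SO}(2r,\CC)$ is the complexification of an oriented real bundle of rank $2r$. Let $e(V)$ be the Euler class of the latter. It changes sign with the orientation, and for an isotropic subbundle $N\subset V$ one has (see e.g.\ \cite{EG95})
\begin{equation}\label{eq-euler}
e(V)^2=(-1)^rc_{2r}(V),\qquad e(V)=\pm c_{\mathrm{top}}(N)\,e(N^\perp/N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-four}]
Let $L\subset\CC^{n+2}$ be the tautological line bundle on $Q_i$. The class $e(L^\perp/L)$ is negated by reflections, and by (\ref{eq-euler}) its square has degree $2(-1)^d$. Hence it equals $\pm(\Lambda_i-\Lambda_i')$.

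Let $\mathcal L=\Mbar_{0,0}(X,1)$ be the scheme of lines in $X$, let $U$ be its tautological bundle of rank 2, and let $u,v$ be the Chern roots of $U^\vee$. The projection $\pi_i$ embeds $U$ as an isotropic subbundle of $\CC^{n+2}$. On the universal line apply (\ref{eq-euler}) to $V=L^\perp/L$ and $N=U/L$. As $U/L$ has degree 1 on the fibres, we get $2\phi(\varepsilon_i)=\pm e(U^\perp/U)$. The total Chern class of $U^\perp/U$ is $(1-u^2)^{-1}(1-v^2)^{-1}$. Therefore
\[
\phi(\epsilon_i)^2=-\frac14\,c_{n-2}(U^\perp/U)=-\frac14\cdot\frac{u^n-v^n}{u^2-v^2}\qquad\text{for every }i.
\]
The class of $\mathcal L$ in $\mathrm{Gr}(2,n+3)$ is $c_3(\mathrm{Sym}^2U^\vee)^2=16u^2v^2(u+v)^2$. The integral of a symmetric polynomial $f(u,v)$ over this Grassmannian is the coefficient of $(uv)^{n+2}$ in $-\frac12(u-v)^2f$ \cite[\S2, Lemma]{Bea95}. So by (\ref{eq-phi}), $\langle\epsilon_a,\epsilon_a,\epsilon_b,\epsilon_b\rangle$ is the coefficient of $u^nv^n$ in $-\frac12(u^n-v^n)^2$, which is 1.
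\end{proof}

By Theorem \ref{thm-four} and parity, the quantum product at $x\in P$ satisfies
\begin{equation}\label{eq-first}
\epsilon_a\star\epsilon_a=\omega+x+O(x^2),\qquad
\epsilon_a\star\epsilon_b=x_a\epsilon_b+x_b\epsilon_a+O(x^2)\quad(a\neq b).
\end{equation}

\section{Reconstruction and the special correlator}\label{sec:rec}

Fix a length $k$. In the next two subsections, $\equiv$ means equality up to a polynomial expression in correlators of length less than $k$. The part of (\ref{WDVV}) of degree $l$ in $t$ consists of products of two correlators whose lengths are at least 3 and add up to $l+6$.

\subsection{Ambient insertions}

The following is the argument of Kontsevich and Manin \cite{KM94}.

\begin{lemma}\label{lem-amb}
A correlator of length $k\geq4$ with an ambient insertion is $\equiv0$.
\end{lemma}
\begin{proof}
In degree $k-3$, the equation $(\sfh\star\alpha,\gamma\star\gamma')=(\sfh\star\gamma,\alpha\star\gamma')$ has four terms of length $k$. Two of them have the insertion $\sfh$, and are $\equiv0$ by (\ref{Div}). Thus
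$\langle\sfh\diamond\alpha,\gamma,\gamma',t^{k-3}\rangle\equiv\langle\alpha,\sfh\diamond\gamma,\gamma',t^{k-3}\rangle$. By iteration,
$\langle\tsfh_j,\gamma,\gamma',t^{k-3}\rangle\equiv\langle1,\tsfh_j\diamond\gamma,\gamma',t^{k-3}\rangle=0$.
\end{proof}

\subsection{Primitive insertions}

Let $k\geq5$, and put $G(x)=\langle x^k\rangle/k!$ for $x\in P$. Subscripts on $G$ denote partial derivatives. We may assume that (\ref{Dim}) has an integer solution $\beta$, since otherwise $G=0$. It then says that
\begin{equation}\label{eq-r}
r:=k-2-2\beta=\frac{k-4}{n-1}>0.
\end{equation}

\begin{proposition}\label{prop-rec}
For distinct $a,b,c$ we have
\begin{align}
(r-x_c\partial_c)G_{ab}&\equiv0,\label{eq-abc}\\
(r-x_c\partial_c)G_{aa}+(r-x_a\partial_a)G_{cc}&\equiv0.\label{eq-aac}
\end{align}
\end{proposition}
\begin{proof}
We take the parts of degree $k-2$ of three WDVV equations at $t=x$. Only the products of lengths $(3,k+1)$ and $(4,k)$ matter.

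The first equation is $(\sfh\star\tsfh_{n-1},\epsilon_i\star\epsilon_j)=(\sfh\star\epsilon_i,\tsfh_{n-1}\star\epsilon_j)$, for arbitrary $i,j$. Its right side is $\equiv0$ by Lemma \ref{lem-amb}, because $\sfh\diamond\epsilon_i=\tsfh_{n-1}\diamond\epsilon_j=0$. On the left, the correlators of length $k$ or $k+1$ containing $\sfh$ and $\tsfh_{n-1}$ are $\equiv0$ by (\ref{Div}) and Lemma \ref{lem-amb}. Moreover $\sfh\star\tsfh_{n-1}=\tsfh_n-4x+O(x^2)$ by (\ref{eq-minus4}) and parity. What remains is $\partial_i\partial_j\langle\tsfh_n,x^k\rangle/k!\equiv4(k-2)G_{ij}$. By homogeneity, (\ref{eq-small}) and (\ref{Div}), this gives
\[
\langle\omega,x^k\rangle/k!\equiv(k-2-4\beta)G .
\]
Consequently the part of degree $k-2$ of $(\omega+x,\epsilon_i\star\epsilon_j)$ is
\[
\equiv(k-2-4\beta)G_{ij}+(k-2)G_{ij}=2rG_{ij}.
\]
The other two equations are $(\epsilon_a\star\epsilon_b,\epsilon_c\star\epsilon_c)=(\epsilon_a\star\epsilon_c,\epsilon_b\star\epsilon_c)$ and the same with $b$ replaced by $a$. By (\ref{eq-first}) they now read
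\begin{align*}
2rG_{ab}+x_aG_{bcc}+x_bG_{acc}&\equiv x_aG_{bcc}+x_bG_{acc}+2x_cG_{abc},\\
2rG_{aa}+2rG_{cc}&\equiv2x_aG_{acc}+2x_cG_{aac}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rec}]
By Lemma \ref{lem-amb} and induction on $k$, it suffices to show that the coefficient in $G$ of each monomial $x_1^{i_1}\cdots x_m^{i_m}\neq x_1\cdots x_m$ is $\equiv0$.

Suppose that two exponents $i_a,i_b$ are positive. Then (\ref{eq-abc}) applies unless $i_c=r$ for all $c\neq a,b$. In that case all exponents are positive, and (\ref{eq-abc}) applies with another pair unless all of them equal $r$. But then $k=(n+3)r$, and (\ref{eq-r}) forces $r=1$, which is the excluded monomial. Finally, since $r\neq0$, (\ref{eq-aac}) expresses the coefficient of $x_a^k$ through that of $x_a^{k-2}x_c^2$, which has just been treated.
\end{proof}

\subsection{The special correlator modulo 2}

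\begin{lemma}\label{lem-pairs}
For $1\leq j\leq d$ and distinct indices $a_1,\dots,a_{j+1}$,
\[
\langle\sfh_j,\epsilon_{a_1},\epsilon_{a_1},\dots,\epsilon_{a_{j+1}},\epsilon_{a_{j+1}}\rangle=1 .
\]
\end{lemma}
\begin{proof}
For $j=1$ this is Theorem \ref{thm-four} and (\ref{Div}). Let $1\leq j<d$, let $x$ lie in the span of $\epsilon_{a_1},\dots,\epsilon_{a_{j+1}}$, and let $a$ be a further index. Put
\[
f=\frac{\langle\sfh_j,x^{2j+2}\rangle_j}{(2j+2)!},\qquad
g_i=\frac{\langle\sfh_i,\epsilon_a,\epsilon_a,x^{2i}\rangle_i}{(2i)!}.
\]
It suffices to prove that $g_{j+1}=f$. We use the product at $x$, discarding terms of degree greater than $2j+2$; note that $2j+2\leq n$. Every correlator below omits some $\epsilon_i$, so parity forces all multiplicities to be even.

Let $y=\sfh-\frac12x$. For homogeneous classes $\gamma,\gamma'$, (\ref{Div}) gives
\begin{equation}\label{eq-y}
(y\star\gamma,\gamma')=\int_Xy\gamma\gamma'+\sum_{\beta>0,\ l\geq0}\Big(\beta-\frac l2\Big)\frac{\langle\gamma,\gamma',x^l\rangle_\beta}{l!},
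\end{equation}
where (\ref{Dim}) requires $(n-1)(\beta-\frac l2+1)=|\gamma|+|\gamma'|-\frac l2$. For $\gamma=\epsilon_a$, parity leaves only $\gamma'=\epsilon_a$ and $l$ even. Then $l\leq n$ forces $(l,\beta)=(2,1)$, where the factor $\beta-\frac l2$ vanishes. So $y\star\epsilon_a=0$, and by (\ref{WDVV})
\begin{equation}\label{eq-zero}
(y\star\sfh_j,\epsilon_a\star\epsilon_a)=0 .
\end{equation}
For $l\leq n$, parity and (\ref{Dim}) also show that $\langle\epsilon_b,\epsilon_a,\epsilon_a,x^l\rangle$ vanishes unless $l=1$, and that $\langle\sfh_i,\epsilon_a,\epsilon_a,x^l\rangle$ vanishes unless $l=2i$ or $(i,l)\in\{(n-1,0),(n,2)\}$. With (\ref{eq-minus4}) and (\ref{eq-first}) we obtain
\[
\epsilon_a\star\epsilon_a=x-\sfh+q(x)\cdot1+\tfrac14\sum_{i=0}^{j+1}g_i\,\sfh_{n-i}
\]
for some quadratic form $q$. Substitute this in (\ref{eq-zero}), and take the part of degree $2j+2$ using (\ref{eq-y}).
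\begin{itemize}
\item The term $x$ has $(l,\beta)=(2j+1,j)$, and contributes $-\frac12(2j+2)f$.
\item The term $-\sfh$ has $(l,\beta)=(2j+2,j)$, and contributes $jf$ by (\ref{Div}).
\item The term $q(x)\cdot1$ contributes nothing, since $(y,\sfh_j)=0$.
\item The term $\frac14g_i\sfh_{n-i}$ has $l=2(j+1-i)$ and $\beta=l/2$, so only the integral in (\ref{eq-y}) survives. It contributes $g_{j+1}$ for $i=j+1$, and nothing otherwise.
\end{itemize}
The sum is $g_{j+1}-f$, which therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-special}(i)]
The classes $\varepsilon_i+\varepsilon_{i+1}$ are integral by (\ref{eq-eps}). By Corollary \ref{cor-pos}, the linear form
\[
\ell(\gamma)=\langle\varepsilon_1+\varepsilon_2,\ \varepsilon_2+\varepsilon_3,\ \dots,\ \varepsilon_{m-1}+\varepsilon_m,\ \gamma\rangle_d
\]
takes integer values on $H^n(X;\ZZ)$. Expand it multilinearly and apply parity, recalling that $m$ is odd. For $\gamma=\varepsilon_i$, every index must occur exactly once, and exactly one term has this property. So $\ell(\varepsilon_i)=z$. For $\gamma=\sfh_d$, all multiplicities must be even, and again exactly one term survives:
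\[
\ell(\sfh_d)=\langle\varepsilon_2,\varepsilon_2,\varepsilon_4,\varepsilon_4,\dots,\varepsilon_{m-1},\varepsilon_{m-1},\sfh_d\rangle=(-1)^{d(d+1)}=1
\]
by Lemma \ref{lem-pairs}. Evaluating $\ell$ on $\pi_1^*\Lambda_1$ and on $[S]$, we find from (\ref{eq-eps}) and (\ref{eq-S}) that $\frac12+z$ and $\frac14+\frac m2z$ are integers. Hence $2z$ is an integer, congruent modulo 4 to $-m$ and so to $(-1)^d$.
\end{proof}

\section{Convergence of the generating function}\label{sec:conv}

\begin{theorem}\label{thm-conv}
If $k\geq4$ and $\gamma_1,\dots,\gamma_k$ are among the $\sfh_j$ and $\epsilon_i$, then
\[
|\langle\gamma_1,\dots,\gamma_k\rangle|\leq4\,(16en)^k\,k! .
\]
Hence $F$ converges on the domain $\Omega\subset H$ where the absolute values of the coordinates in this basis have sum less than $1/(16en)$.
\end{theorem}
\begin{proof}
We may assume $\beta\geq1$. The classes $\frac12\sfh_d\pm\varepsilon_i$ have difference $2\varepsilon_i$ and sum $\sfh_d$. So by multilinearity and Corollary \ref{cor-pos}, replacing all primitive insertions by $\sfh_d$ does not decrease the absolute value of the correlator. It remains to bound $N=\langle\sfh_{a_1},\dots,\sfh_{a_k}\rangle_\beta$.

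By Lemma \ref{lem-dim} and \cite{Kle74}, the stable maps sending the $j$-th marked point into a general linear subspace of codimension $a_j$, for all $j$, are finite in number and have irreducible domain. Their number, with multiplicities, is $N$. Place the first three marked points at $0,1,\infty$. A pointed map from $\PP^1$ to $\PP^{n+2}$ is then a point of
\[
W=\PP^{m(\beta+1)-1}\times(\PP^1)^{k-3}.
\]
Let $\eta,p_4,\dots,p_k$ be the hyperplane classes of the factors. The condition that the map factor through $X$ consists of $2(2\beta+1)$ equations of class $2\eta$. The $j$-th incidence condition consists of $a_j$ equations, of class $\eta$ for $j\leq3$ and $\eta+\beta p_j$ for $j\geq4$. By (\ref{Dim}) there are $\dim W$ equations in all. Their line bundles are globally generated, so the number of isolated solutions, with multiplicities, is at most the intersection number \cite[\S12.2]{Ful98}. Thus
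\[
N\leq\int_W(2\eta)^{4\beta+2}\,\eta^{a_1+a_2+a_3}\prod_{j\geq4}(\eta+\beta p_j)^{a_j}=4\cdot16^{\beta}\prod_{j\geq4}(a_j\beta).
\]
Now $a_j\leq n$, and $\beta\leq k$ by (\ref{Dim}). The bound follows from $k^k\leq e^kk!$.
\end{proof}

\section{Semisimplicity of the Frobenius manifold}\label{sec:ss}

Let $R=\CC[[\theta]]$ and $K=\CC((\theta))$. Let $A$ be the module $H\otimes R$ with the quantum product at $\theta(\epsilon_1+\dots+\epsilon_n)$. In this section we omit the symbol $\star$.

\begin{proposition}\label{prop-reduced}
The ring $A$ is reduced.
\end{proposition}
\begin{proof}
\emph{Step 1: an ideal without nilpotents.} Let $a,b,c$ be the three indices $n+1,n+2,n+3$ in any order. By parity, multiplication by $\sfh_j$, or by $\epsilon_i$ with $i\leq n$, preserves $R\epsilon_a$, and
\[
\epsilon_a\epsilon_b=\kappa\epsilon_c,\qquad
\kappa=\langle\epsilon_1,\dots,\epsilon_m\rangle\,\theta^n+O(\theta^{n+1}).
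\]
Here $\kappa$ does not depend on the order, and $\kappa\neq0$ by Theorem \ref{thm-special}(i). Since $\kappa\epsilon_c^2=\epsilon_a\epsilon_b\epsilon_c$, the element $w=\epsilon_c^2$ is the same for all three indices. Moreover $w\epsilon_a=\kappa^2\epsilon_a$ and $w^2=\kappa^2w$. So
\[
I=Rw+R\epsilon_a+R\epsilon_b+R\epsilon_c
\]
is an ideal. Its four generators are independent modulo $\theta$, where $w$ becomes $\omega$. The elements $w/\kappa^2$, $\epsilon_a/\kappa$, $\epsilon_b/\kappa$, $\epsilon_c/\kappa$ multiply as the Klein four-group does. Hence $I\otimes K\cong K^4$, and $I$ has no nonzero nilpotent element. It remains to prove that $A/I$ is reduced.

\emph{Step 2: the quotient.} The algebra $A/I$ is free over $R$. By (\ref{eq-small}), its reduction modulo $\theta$ is
\[
\frac{\CC[\sfh,\epsilon_1,\dots,\epsilon_n]}{(\sfh^n-16\sfh,\ \sfh\epsilon_i,\ \epsilon_i\epsilon_j)_{1\leq i,j\leq n}}
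\cong\CC^{n-1}\times\frac{\CC[\epsilon_1,\dots,\epsilon_n]}{(\epsilon_1,\dots,\epsilon_n)^2}.
\]
Idempotents lift over the complete ring $R$. So $A/I\cong R^{n-1}\times D$, where $D$ has an $R$-basis consisting of $1$ and the images $e_i$ of $\epsilon_1,\dots,\epsilon_n$. By (\ref{eq-first}) we have $\epsilon_i^2-w\in\theta^2A$, and
\[
e_i^2\in\theta^2D,\qquad e_ie_j\in\theta(e_i+e_j)+\theta^2D\quad(i\neq j).
\]
Put $\xi_i=e_i/\theta$. Then $D'=R\oplus R\xi_1\oplus\dots\oplus R\xi_n$ is a subring of $D\otimes K$, and $D\subset R+\theta D'$. In $D'/\theta D'$ we therefore have
\[
\xi_i^2=\mu_i,\qquad \xi_i\xi_j=\xi_i+\xi_j+\mu_{ij}\quad(i\neq j)
\]
with $\mu_i,\mu_{ij}\in\CC$. Comparing the coefficients of $\xi_j$ in $\xi_i^2\xi_j=\xi_i(\xi_i\xi_j)$ gives $\mu_i=1$. So $D'/\theta D'$ is a quotient of $\CC[\xi_1,\dots,\xi_n]/(\xi_i^2-1)_i\cong\CC^{2^n}$, and is reduced. A nonzero nilpotent element of $D'$, divided by a suitable power of $\theta$, would remain nonzero modulo $\theta$. Hence $D'$ is reduced, and so are $D$ and $A/I$.
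\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ss}]
By Theorem \ref{thm-conv}, $F$ defines a Frobenius manifold on the connected open set $\Omega$. By Proposition \ref{prop-reduced}, $A\otimes K$ is a product of fields of characteristic zero, so its trace form is nondegenerate. The discriminant of the trace form of the quantum product is thus a nonzero analytic function on $\Omega$. In particular there is a semisimple point.

Near such a point there are canonical coordinates $u_1,\dots,u_{2n+4}$: the fields $\partial/\partial u_i$ are the primitive idempotents, and the Euler field is $E=\sum u_i\,\partial/\partial u_i$ (\cite[\S3]{Dub99}, \cite[\S I.3]{Man99}). The eigenvalues of multiplication by $E$ are therefore local coordinates, and are distinct at some point. So they are distinct outside a proper analytic subset of $\Omega$, which is generic tame semisimplicity.
\end{proof}

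\begin{remark}
The line was chosen by analogy with the orbifold $\PP^1$ with $m$ points of order 2, which appears in the derived category of $X$ \cite{Kuz08}. Deforming a nonreduced small quantum ring in a single direction is a known way to prove semisimplicity; see e.g.\ \cite{MPS15}.
\end{remark}

\begin{remark}\label{rem-cutoff}
The argument of \cite[Section 6]{Hu21} does not invoke $z\neq0$. It truncates the Euler multiplication at order 2, and separates the small eigenvalues of the truncation at order $\theta^2$. By (\ref{eq-small}), however, this operator has a nilpotent Jordan block at the origin. A discarded term of order $\theta^4$ can move the eigenvalues of such a block at order $\theta^2$, as $\left(\begin{smallmatrix}0&1\\ \theta^4&0\end{smallmatrix}\right)$ shows. The passage from the truncation to the full operator thus seems to need a further argument. Our proof does not make this passage.
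\end{remark}

\section{The special correlator in dimension 4}\label{sec:dim4}

In this section $n=4$.

\begin{lemma}\label{lem-planes}
There are rational numbers $c_T$, indexed by the finitely many planes $T\subset X$, such that for all $\gamma_1,\dots,\gamma_5\in H^4(X)$,
\[
\langle\varepsilon_1,\varepsilon_2,\gamma_1,\dots,\gamma_5\rangle_2=\sum_Tc_T\prod_{j=1}^5(\gamma_j,[T]).
\]
\end{lemma}
\begin{proof}
On the 7-dimensional stack $M=\Mbar_{0,0}(X,2)$, the class $2\phi(\varepsilon_i)$ is the pullback of the divisor class $\delta_i=\phi(\Lambda_i-\Lambda'_i)$ on the smooth stack $\Mbar_{0,0}(Q_i,2)$. Let $V_i$ be the open subset of the latter consisting of the maps whose image lies in no plane of $Q_i$. Every line of $Q_i$ lies in such a plane. So $V_i$ is the open subset of $\mathrm{Gr}(3,6)$ formed by the planes that meet $Q_i$ in a reduced conic. Its divisor class group is generated by the Pl\"ucker class, which is fixed by reflections. As reflections negate $\delta_i$, we get $\delta_i|_{V_i}=0$ rationally. Thus $\delta_i$ is represented by a $\mathbb Q$-divisor supported outside $V_i$.

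Hence $\phi(\varepsilon_1)\phi(\varepsilon_2)\cap[M]$ is a rational combination of irreducible 5-dimensional families $Z$ of maps whose linear span lies in the cones over both $Q_1$ and $Q_2$. These two cones cut out $X$. If $Z$ consists of double covers of lines, the classes $\phi(\gamma_j)|_Z$ are pulled back from the 4-dimensional scheme $\mathcal L$, and $\int_Z\prod_j\phi(\gamma_j)=0$. Otherwise $Z=\Mbar_{0,0}(T,2)$ for a plane $T\subset X$. Then $\int_Z\prod_j\phi(\gamma_j)=\prod_j(\gamma_j,[T])$, since exactly one conic passes through five general points of $T$. The lemma follows from (\ref{eq-phi}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-special}(ii)]
We have $(\varepsilon_i,[S])=\frac12$, and each $\sigma_j$ negates six of the $\varepsilon_i$. So for every plane $T\subset X$ the numbers $s_i=2(\varepsilon_i,[T])$ are signs with $s_1\cdots s_7=1$. Also $(\sfh_2,[T])=1$. Lemmas \ref{lem-planes} and \ref{lem-pairs} give
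\[
z=\sum_Tc_T\frac{s_3\cdots s_7}{32}=\frac12\sum_Tc_T\frac{s_1s_2s_3^2}{16}
=\frac12\langle\varepsilon_1,\varepsilon_2,\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_3,\sfh_2\rangle=\frac12 .\qedhere
\]
\end{proof}

\end{document}
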